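# A short proof of the optimal $W^{1,p}$ theorem for the mixed problem in Reifenberg flat domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Dong and Li proved that the Dirichlet–conormal problem with symmetric small-BMO coefficients, in a Reifenberg flat domain with a Reifenberg flat interface, is well posed in $W^{1,p}$ for $4/3<p<4$. We give a short proof of the full theorem. A single weak-compactness argument gives the a priori estimate for every $p$ in this range, and existence follows by duality. The proof uses no Sobolev, Poincaré or extension theorem on the rough domain, no reverse Hölder inequality, no maximal function, and no previous result on the pure Dirichlet or conormal problem. We also deduce their theorem for bounded domains.

## 1. Introduction

### The theorems

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a possibly unbounded domain. Its boundary is the disjoint union of nonempty sets $\mathcal D$ and $\mathcal N$, with interface $\Gamma=\overline{\mathcal D}\cap\overline{\mathcal N}$. Let $X_p=W^{1,p}_{\mathcal D}(\Omega)$ be the closure in $W^{1,p}(\Omega)$ of the functions that are smooth on $\overline\Omega$ and vanish near $\mathcal D$. Write $p'=p/(p-1)$. Consider
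$$Lu=\operatorname{div}(ADu+bu)+\hat b\cdot Du+cu$$
with measurable coefficients satisfying
$$A=A^T,\qquad \Lambda I\le A\le\Lambda^{-1}I, \tag{1}$$
and $|b|+|\hat b|+|c|\le K$. The mixed problem is
$$Lu-\lambda u=f+\operatorname{div}g\ \text{ in }\Omega,\qquad (ADu+bu-g)\cdot\nu=0\ \text{ on }\mathcal N,\qquad u=0\ \text{ on }\mathcal D .$$
A *weak solution* is a function $u\in X_p$ such that, for all $\varphi\in X_{p'}$,
$$\mathfrak a_\lambda(u,\varphi):=\int_\Omega (ADu+bu)\cdot D\varphi+(\lambda u-\hat b\cdot Du-cu)\varphi=\int_\Omega g\cdot D\varphi-f\varphi . \tag{2}$$

Write $(h)_E$ for the mean of $h$ over $E$. The following hypotheses are imposed for all $0<r\le R_0$.

* **(A1)** For each $x_0\in\partial\Omega$ there are Cartesian coordinates with origin $x_0$ such that, inside $B_r(x_0)$,
$$\{x_1>\gamma r\}\subset\Omega\subset\{x_1>-\gamma r\}.$$
* **(A2)** If $x_0\in\Gamma$, these coordinates can be chosen so that also, inside $B_r(x_0)$,
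$$\partial\Omega\cap\{x_2>\gamma r\}\subset\mathcal D,\qquad \partial\Omega\cap\{x_2<-\gamma r\}\subset\mathcal N.$$
* **(A3)** For each $x_0\in\overline\Omega$ and $E=\Omega\cap B_r(x_0)$, we have $(|A-(A)_E|)_E\le\theta$.

**Theorem A** ([CDL, Theorem 2.4]). *Let $4/3<p<4$. There are positive constants $\gamma,\theta,N$ depending only on $d,p,\Lambda$, and $\lambda_0=\lambda_0(d,p,\Lambda,R_0,K)$, with the following property. If (A1)–(A3) hold and $\lambda>\lambda_0$, then for all $f,g\in L^p(\Omega)$ problem (2) has a unique solution $u\in X_p$, and*
$$\|U\|_p\le N\|F\|_p,\qquad\text{where } U=|Du|+\sqrt\lambda\,|u|,\quad F=|g|+|f|/\sqrt\lambda . \tag{3}$$

**Theorem B** ([CDL, Theorem 2.5]). *Let $4/3<p<4$. Let $p_*=pd/(p+d)$ if $p>d/(d-1)$, and let $p_*>1$ be arbitrary otherwise. There are $\gamma,\theta>0$ depending only on $d,p,\Lambda$ with the following property. Suppose that $\Omega$ is bounded, that (A1)–(A3) hold, and that $L1\le0$, meaning $\mathfrak a_0(1,\varphi)\ge0$ for $0\le\varphi\in X_{p'}$. Then for $g\in L^p(\Omega)$ and $f\in L^{p_*}(\Omega)$, problem (2) with $\lambda=0$ has a unique solution $u\in X_p$, and*
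$$\|u\|_{W^{1,p}}\le C(\|g\|_p+\|f\|_{p_*})$$
*with $C$ independent of $f$ and $g$.*

### Previous work

For smooth data, the exponent $4$ goes back to Shamir [Sh]; see also Beirão da Veiga [BdV] and Savaré [Sa]. The function $\operatorname{Im}\sqrt z$ and duality show that the range of $p$ is sharp. The pure Dirichlet and conormal problems in Reifenberg flat domains were treated by Byun and Wang [BW1, BW2] and by Dong and Kim [DK1, DK2].

Theorems A and B are due to Choi, Dong and Li [CDL]. Dong and Li [DL] extended them to more general interfaces by the same scheme. Later work treats parabolic equations [CDL2] and second derivatives in smoother domains [KL].

The simplest proof we know in the literature is that of [CDL, DL]. It improves the integrability of a $W^{1,2}$ solution, in these steps:

1. a local Sobolev–Poincaré inequality in Reifenberg flat domains, quoted from [CDK];
2. a reverse Hölder inequality up to the boundary, through Gehring's lemma;
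3. a half-space estimate, through a conformal map, $W^{2,2}$ estimates and anisotropic embeddings;
4. a comparison function near $\Gamma$, built by cut-off and reflection, with five error terms;
5. separate interior, Dirichlet and conormal comparison lemmas, quoted from [DK1, DK2];
6. maximal functions and the ink-spots lemma;
7. approximation and the method of continuity for $p>2$, then duality and hole filling for $p<2$.

### What is new

The statements are those of [CDL]; the proof is new. It removes steps 1, 2, 4 and 5, and shortens the others. It rests on three observations.

* **Only a priori estimates are needed**, if they are proved for both $p$ and $p'$. For these it suffices to compare $Du$ with a half-space solution *in measure*. The rough boundary layer is then negligible because its volume is small, and we never estimate the energy in it.
* **After extension by zero, both boundary conditions are distributional identities.** They pass directly to weak limits. The interior, Dirichlet, conormal and mixed cases become different positions of a ball relative to one model.
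* **One subharmonic function handles the model.** It gives $|Dv|\lesssim\rho^{-1/2}$, where $\rho$ is the distance to the interface, for $W^{1,s}$ solutions with any $s>4/3$. This lets us treat $p<2$ and $p>2$ together.

Several ideas are borrowed. The level-set method is due to Caffarelli and Peral [CP], and its form without maximal functions to Acerbi and Mingione [AM]. Compactness in Reifenberg flat domains was used, in $L^2$, in [BW1, BW2]. We introduce $\lambda$ by Agmon's extra variable [Ag], after first treating functions of small support, as in Krylov [Kr]. Lemma 2 combines Carleman's method of cross-sectional $L^2$ norms with the classical change of dimension for Bessel operators. Since we use compactness, our constants $\gamma,\theta,N$ are not explicit.

Apart from elementary facts about harmonic functions, Sobolev functions on convex sets, coverings and Banach spaces, Theorem A needs only the following textbook estimate.

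**(CZ)** *Let $1<\sigma<\infty$, let $\bar A$ be a constant matrix satisfying (1), and let $B$ be a ball. If $w\in W^{1,\sigma}(2B)$ and $\operatorname{div}(\bar ADw-g)=f$ in $2B$, then*
$$\|Dw\|_{L^\sigma(B)}\le C\,\big\||w|+|g|+|f|\big\|_{L^\sigma(2B)},$$
*with $C$ independent of $w,g,f$.*

Indeed, the Calderón–Zygmund inequality [GT, Theorem 9.9] bounds the Newtonian potential of $\operatorname{div}(g1_{2B})+f1_{2B}$ in $W^{1,\sigma}(2B)$. It differs from $w$ by an $\bar A$-harmonic function.

## 2. Two reformulations

In Sections 2–5 we work in $\mathbb R^n$, $n\ge2$, because we will need both $n=d$ and $n=d+1$. Fix $p\in(4/3,4)$ and put $s=\frac12(p+\frac43)$, so that $4/3<s<p$. Constants denoted $C$, $C_j$ or $N$ depend only on $n,p,\Lambda$.

**All functions on $\Omega$, including $Du$, are extended by zero.** We call $u\in W^{1,p}(\Omega)$ a *solution with data* $g,f\in L^p(\Omega)$ if
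$$Du\ \text{ is the distributional gradient of } u\ \text{ in }\ \mathbb R^n\setminus\overline{\mathcal N}, \tag{D}$$
$$\operatorname{div}(ADu-g)=f\ \text{ as distributions in }\ \mathbb R^n\setminus\overline{\mathcal D}. \tag{N}$$
Every $u\in X_p$ satisfies (D). This is clear for smooth functions vanishing near $\mathcal D$, and it persists under limits. Without lower-order terms and with $\lambda=0$, equation (2) gives (N).

Call a ball $B$ of radius $r$ **$\delta$-flat** if the following two conditions hold. First, there are Cartesian coordinates, with origin within $7r$ of the centre of $B$, such that inside $B$
$$\{x_1>\delta r\}\subset\Omega\subset\{x_1>-\delta r\},\qquad \mathcal D\subset\{x_2\ge-\delta r\},\qquad \mathcal N\subset\{x_2\le\delta r\}. \tag{4}$$
Second, $\int_{B\cap\Omega}|A-\bar A|\le\delta r^n$ for some constant matrix $\bar A$ satisfying (1).

**Lemma 1.** *Assume (A1)–(A3) with $\gamma<1/12$. Then every ball $B$ centred in $\Omega$ of radius $r\le R_0/8$ is $(8\gamma+|B_1|\theta)$-flat.*

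*Proof.* Take $\bar A=(A)_{B\cap\Omega}$. If $B\subset\Omega$, choose coordinates with origin on $\partial B$ and $B\subset\{x_1>0\}$.

If $B$ meets exactly one of $\mathcal D,\mathcal N$, apply (A1) with radius $2r$ at a point of $B\cap\partial\Omega$. Then move the origin by $2r$ along the $x_2$-axis, so that $B\subset\{x_2>0\}$ or $B\subset\{x_2<0\}$ respectively.

Finally, suppose that $B$ contains $y\in\mathcal D$ and $y'\in\mathcal N$, and put $\ell=|y-y'|<2r$. In the coordinates of (A1) for $B_{2\ell}(y)$, their midpoint $m$ satisfies $|m_1|\le\gamma\ell$. Hence $m+\frac\ell4e_1\in\Omega$ and $m-\frac\ell4e_1\notin\Omega$. Between these points lies a boundary point within $3\ell/4$ of both $y$ and $y'$. Substitute it for $y$ if it lies in $\mathcal D$, and for $y'$ otherwise. Repeating this, we converge to a point $x_0\in\Gamma$ within $3\ell$ of the original $y$, hence within $7r$ of the centre of $B$. Now apply (A1) and (A2) in $B_{8r}(x_0)$. ∎

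## 3. The half-space

Write $x=(x_1,x_2,x'')$ and
$$H=\{x_1>0\},\qquad S_\pm=\{x_1=0,\ \pm x_2\ge0\},\qquad \rho=(x_1^2+x_2^2)^{1/2}.$$

**Lemma 2.** *Let $z\in H$, $B=B_1(z)$, and let $\bar A$ be a constant matrix satisfying (1). Suppose that $v\in W^{1,s}(B\cap H)$ has zero trace on $B\cap S_+$, and that $\int_{B\cap H}\bar ADv\cdot D\varphi=0$ for all $\varphi\in C_c^\infty(B\setminus S_+)$. Then*
$$|Dv(z)|\le C\big(1+\rho(z)^{-1/2}\big)\|Dv\|_{L^s(B\cap H)} .$$

*Proof.* The map $\Lambda^{-1/2}\bar A^{-1/2}$, followed by a suitable orthogonal map, preserves $H$ and $S_\pm$. It stretches distances by factors between $1$ and $\Lambda^{-1}$, and turns $\bar A$ into a multiple of $I$. So we may assume $\bar A=I$. We also normalize $\|Dv\|_{L^s(B\cap H)}\le1$.

Suppose that $x\in\overline H$ and that $B_t(x)\subset B$ misses $\{\rho=0\}$. By odd or even reflection and Weyl's lemma, $v$ extends to a harmonic function in $B_t(x)$. Thus $v$ is smooth up to $\partial H$ where $\rho>0$, and
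$$|Dv(x)|\le C\min\big\{t^{-n}\|Dv\|_{L^1(B_t(x)\cap H)},\ t^{-1-n/2}\|v\|_{L^2(B_t(x)\cap H)}\big\}. \tag{5}$$
This proves the lemma if $\rho(z)\ge1/8$. Otherwise translate in $x''$ so that $|z|=\rho(z)<1/8$. Then $B_{1/2}(0)\subset B$.

Write $x_2+ix_1=\rho e^{i\omega}$ with $0\le\omega\le\pi$, and put $w=\rho^{-1/2}v$. Then $w=0$ at $\omega=0$ and $w_\omega=0$ at $\omega=\pi$. The equation $\Delta v=0$ becomes
$$\tilde\Delta w=-\rho^{-2}\big(w_{\omega\omega}+\tfrac14w\big),\qquad \tilde\Delta:=\partial_\rho^2+\tfrac2\rho\,\partial_\rho+\Delta_{x''}.$$
Regard $\rho$ as the radial variable of $\mathbb R^3$. Then $\tilde\Delta$ is the Laplacian of $\mathbb R^3\times\mathbb R^{n-2}$. Let $\nabla$ be the gradient in this space and $\mathcal B$ the ball of radius $1/2$ about its origin. On $\mathcal B\cap\{\rho>0\}$ define the smooth function
$$h=\Big(1+\int_0^\pi w^2\,d\omega\Big)^{1/2}.$$
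By Cauchy–Schwarz, $|\nabla h|^2\le\int_0^\pi|\nabla w|^2\,d\omega$. Applying $\tilde\Delta$ to $h^2$ therefore gives
$$h\,\tilde\Delta h\ \ge\ \int_0^\pi w\,\tilde\Delta w\,d\omega\ =\ \rho^{-2}\int_0^\pi\big(w_\omega^2-\tfrac14w^2\big)\,d\omega\ \ge\ 0 .$$
The last step is Wirtinger's inequality for functions on $(0,\pi)$ that vanish at $0$.

Since $v=0$ at $\omega=0$, we have $|v|\le\rho\int_0^\pi|Dv|\,d\omega$. Hence $h\le1+C\rho^{1/2}\int_0^\pi|Dv|\,d\omega$. The volume element is $4\pi\rho^2\,d\rho\,dx''$ in $\mathcal B$, and $\rho\,d\rho\,d\omega\,dx''$ in $H$. So
$$\int_{\mathcal B}\rho^{-2}h\ \le\ C+C\int_{B_{1/2}(0)\cap H}\rho^{-1/2}|Dv|\,dx\ \le\ C, \tag{6}$$
by Hölder's inequality, because $s'<4$.

Let $\chi\ge0$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For $0\le\varphi\in C_c^\infty(\mathcal B)$ put $\varphi_\varepsilon=\chi(\rho/\varepsilon)\varphi$. Then $\int h\,\tilde\Delta\varphi_\varepsilon\ge0$, and $\rho^2\tilde\Delta\varphi_\varepsilon$ is bounded uniformly in $\varepsilon$. By (6) and dominated convergence, $\int h\,\tilde\Delta\varphi\ge0$. Thus $h$ is subharmonic in all of $\mathcal B$.

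The mean value inequality and (6) now give $h\le C$ in $\frac12\mathcal B$. In particular, $\int_0^\pi v^2\,d\omega\le C\rho$ there. With $t=\rho(z)$ we obtain $\|v\|^2_{L^2(B_t(z)\cap H)}\le Ct^{n+1}$, and (5) gives $|Dv(z)|\le Ct^{-1/2}$. ∎

## 4. Level sets in a flat ball

**Lemma 3.** *There is $C_0=C_0(n,p,\Lambda)$ such that for every $M\ge1$ there is $\delta=\delta(n,p,\Lambda,M)>0$ with the following property. Let $u$ be a solution with data $g,f$, let $B$ be a ball of radius $r$, and let $t>0$. If $2B$ is $\delta$-flat and*
$$\Big(\big(|Du|+\delta^{-1}|g|+\delta^{-1}r|f|\big)^s\Big)_{2B}\le t^s,$$
*then*
$$|B\cap\{|Du|>Mt\}|\le C_0M^{-4}|B| .$$

*Proof.* By scaling, take $r=t=1$. We set $C_0=2C_1$, where $C_1$ is the constant in (8) below. It is determined by Lemma 2 and does not depend on $M$.

Suppose that for some $M$ no $\delta$ works. For $\delta=1/k$ take a counterexample $\Omega_k,\mathcal D_k,\mathcal N_k,A_k,\bar A_k,u_k,g_k,f_k$, written in the coordinates of (4). Along a subsequence the centres of the balls converge. After translations tending to zero, all the balls are the same ball $B$, and (4) holds inside $2B$ with $\delta r$ replaced by numbers tending to zero. Along a further subsequence,
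$$\bar A_k\to\bar A,\qquad Du_k\rightharpoonup\xi\ \text{ in }L^s(2B),\qquad (|\xi|^s)_{2B}\le1 .$$
We record three consequences of (4).

* **(a)** $|(2B\cap\Omega_k)\setminus H|\to0$. Hence on $2B\setminus H$ we have $\xi=0$ and $Du_k\to0$ in measure.
* **(b)** Each compact subset of $2B\setminus S_+$ misses $\overline{\mathcal D_k}$ for large $k$.
* **(c)** Each compact subset of $2B\setminus S_-$ misses $\overline{\mathcal N_k}$ for large $k$.

*The limit solves the half-space problem.* Fix $1<\sigma<s$. The functions $1_{\Omega_k}|\bar A-A_k|$ are uniformly bounded and tend to $0$ in $L^1(2B)$. By Hölder's inequality, $G_k:=g_k+(\bar A-A_k)Du_k\to0$ in $L^\sigma(2B)$. Also $f_k\to0$ in $L^\sigma(2B)$. Condition (N) reads
$$\operatorname{div}(\bar ADu_k-G_k)=f_k\quad\text{outside }\overline{\mathcal D_k}. \tag{7}$$
By (b), it follows that $\operatorname{div}(\bar A\xi)=0$ in $2B\setminus S_+$.

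By (D) and (c), $\xi$ is curl free in $2B\setminus S_-$. So there are $W^{1,s}$ functions $v$ on the convex set $2B\cap H$ and $v'$ on the convex set $2B\cap\{x_2>0\}$, both with gradient $\xi$. By (a), $v'$ is constant where $x_1<0$. Also $v-v'$ is constant where both are defined. Hence $v$ has constant trace on $2B\cap S_+$, if that set is nonempty. We normalize this constant to be zero.

Lemma 2 now applies at each point of $B\cap H$. Since $\rho\le15$ in $B$, it gives $|\xi|\le C\rho^{-1/2}$ in $B$. Therefore
$$|B\cap\{|\xi|>M/2\}|\le|B\cap\{\rho<CM^{-2}\}|\le C_1M^{-4}|B| . \tag{8}$$

*The gradients converge in measure.* Let $B'$ be a ball with $\overline{2B'}\subset2B\cap H$. For large $k$ we have $2B'\subset\Omega_k$. Put $w_k=u_k-v-(u_k-v)_{2B'}$. Since $Dw_k\rightharpoonup0$ in $L^s(2B')$, the Poincaré and Rellich theorems in the ball $2B'$ give $w_k\to0$ in $L^s(2B')$. By (7), $\operatorname{div}(\bar ADw_k-G_k)=f_k$ in $2B'$. So (CZ) gives $Du_k\to\xi$ in $L^\sigma(B')$.

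Together with (a), this shows that $Du_k\to\xi$ in measure on $B$. By (8),
$$\limsup_{k\to\infty}|B\cap\{|Du_k|>M\}|\le C_1M^{-4}|B| .$$
This contradicts the choice of the counterexamples. ∎

## 5. Solutions with small support

**Lemma 4.** *There are $\delta,\kappa,N>0$, depending only on $n,p,\Lambda$, with the following property. Suppose that all balls centred in $\Omega$ of radius at most $R$ are $\delta$-flat. If $u$ is a solution with data $g,f$ and vanishes outside a ball of radius $\kappa R$, then*
$$\|Du\|_p\le N\,\big\||g|+R|f|\big\|_p .$$

*Proof.* Let $M\ge1$, to be chosen at the end. The constants $C$ below do not depend on $M$. Take $\delta$ from Lemma 3, and put
$$\kappa=\tfrac1{10}M^{-4/n},\qquad G=|Du|+\delta^{-1}(|g|+R|f|)\in L^p(\mathbb R^n).$$

Fix $t>0$ and let $E_t=\{|Du|>Mt\}\subset\Omega$. For almost every $x\in E_t$, the continuous function $r\mapsto(G^s)_{B_r(x)}$ exceeds $t^s$ for small $r$. It tends to $0$ as $r\to\infty$, uniformly in $x$. Take the largest $r$ at which it equals $t^s$. Vitali's lemma then gives disjoint balls $B_i$, centred in $\Omega$, such that the $5B_i$ cover almost all of $E_t$ and
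$$(G^s)_{B_i}=t^s,\qquad (G^s)_{10B_i}\le t^s .$$

We claim that $|E_t\cap5B_i|\le CM^{-4}|B_i|$. If $10B_i$ has radius at most $R$, this is Lemma 3 applied to $5B_i$. Otherwise the support condition gives $|E_t|\le(10\kappa)^n|B_i|=M^{-4}|B_i|$.

The set $\{G\le t/2\}$ contributes at most half of $\int_{B_i}G^s=t^s|B_i|$. Summing over $i$, we get
$$|E_t|\le CM^{-4}\sum_i|B_i|\le CM^{-4}\,t^{-s}\int_{\{G>t/2\}}G^s .$$
Multiply by $t^{p-1}$ and integrate over $t>0$. Since $s<p$, this yields
$$\|Du\|_p^p\le CM^{p-4}\|G\|_p^p .$$
Since $p<4$, we can fix $M$ with $CM^{p-4}\le2^{-p}$. Then $\|Du\|_p\le\frac12\|G\|_p$. As $\|Du\|_p$ is finite, the lemma follows with $N=\delta^{-1}$. ∎

## 6. Proof of Theorem A

**The a priori estimate.** Let $u\in X_p$ satisfy (2), and let $\mu=\sqrt\lambda\ge1$. Put
$$g'=g-bu,\qquad f'=f-\hat b\cdot Du-cu,\qquad F'=|g'|+|f'|/\mu\le F+2KU/\mu .$$
Then $u$ satisfies (D), and $\operatorname{div}(ADu-g')=f'+\mu^2u$ outside $\overline{\mathcal D}$.

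Add a variable $y\in\mathbb R$. Consider the domain $\Omega\times\mathbb R$, with boundary parts $\mathcal D\times\mathbb R$ and $\mathcal N\times\mathbb R$ and matrix $\tilde A=\operatorname{diag}(A,1)$. A ball in $\mathbb R^{d+1}$ is $2\varepsilon$-flat whenever its projection to $\mathbb R^d$ is $\varepsilon$-flat. By Lemma 1, we can therefore choose $\gamma,\theta$, depending only on $d,p,\Lambda$, so that Lemma 4 applies to $\Omega\times\mathbb R$ with $n=d+1$ and $R=R_0/8$.

Define two $\mathbb C^{d+1}$-valued functions of $x$ by
$$P=(g',\,-if'/\mu),\qquad Q=(ADu,\ i\mu u)-P .$$
Then $|P|\le F'$ and $|Q|\le N(U+F')$. Moreover,
$$\tilde AD(e^{i\mu y}u)=e^{i\mu y}(P+Q),\qquad \operatorname{div}(e^{i\mu y}Q)=0\ \text{ outside }\overline{\mathcal D}\times\mathbb R .$$

Let $\zeta(x,y)\ge0$ be a fixed smooth bump function, rescaled to be supported in a ball of radius $\kappa R$. Then $Z:=|D\zeta|+R|D^2\zeta|$ satisfies $\|Z\|_p\le NR^{-1}\|\zeta\|_p$. Set
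$$w=\zeta e^{i\mu y}u,\qquad \tilde g=e^{i\mu y}\Big(\zeta P+u\tilde AD\zeta+\frac{Q\cdot D\zeta}{i\mu}\,e_{d+1}\Big),\qquad \tilde f=-e^{i\mu y}\,\frac{Q\cdot D\zeta_y}{i\mu}.$$
The function $w$ satisfies (D) by the product rule. It also satisfies (N) with data $\tilde g,\tilde f$, because outside $\overline{\mathcal D}\times\mathbb R$
$$\operatorname{div}(\tilde ADw-\tilde g)=\operatorname{div}(\zeta e^{i\mu y}Q)-\partial_y\Big(e^{i\mu y}\,\frac{Q\cdot D\zeta}{i\mu}\Big)=\tilde f .$$
Since $|u|\le U/\mu$, we have the pointwise bounds
$$\zeta U\le\sqrt2\,\big(|Dw|+\mu^{-1}ZU\big),\qquad |\tilde g|+R|\tilde f|\le\zeta F'+N\mu^{-1}Z(U+F').$$
Lemma 4, applied to the real and imaginary parts of $w$, gives
$$\int_{\mathbb R^{d+1}}(\zeta U)^p\le N\int_{\mathbb R^{d+1}}(\zeta F')^p+N\mu^{-p}\int_{\mathbb R^{d+1}}Z^p(U+F')^p .$$
Replace $\zeta$ by $\zeta(x-z,y)$, integrate over $z\in\mathbb R^d$, and divide by $\|\zeta\|_p^p$. Taking $p$-th roots, we find
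$$\|U\|_p\le N\|F'\|_p+\frac N{\mu R}\,\|U+F'\|_p .$$
Now insert $F'\le F+2KU/\mu$. The terms containing $U$ on the right can be absorbed when $\lambda>\lambda_0:=N_0(1+K+R_0^{-1})^2$, with $N_0=N_0(d,p,\Lambda)$ large. This proves (3), and hence uniqueness.

**Existence.** The exponent $p'$ also lies in $(4/3,4)$. Choose $\gamma,\theta,\lambda_0$ so that (3) holds for both $p$ and $p'$. Define $T:X_p\to X_{p'}^*$ by $Tu=\mathfrak a_\lambda(u,\cdot)$.

By Hahn–Banach, each element of $X_{p'}^*$ has the form of the right side of (2), with $\|f\|_p+\|g\|_p$ bounded by a constant times its norm. So (3) shows that $T$ is bounded below, and its range is closed.

Suppose that $T$ is not onto. Since $X_{p'}$ is reflexive, there is then a nonzero $\varphi\in X_{p'}$ with $\mathfrak a_\lambda(u,\varphi)=0$ for all $u\in X_p$. This says that $\varphi$ solves (2) with exponent $p'$, zero data, and $(b,\hat b)$ replaced by $(-\hat b,-b)$. Estimate (3) forces $\varphi=0$, a contradiction. ∎

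## 7. Proof of Theorem B

In this section only, we use the following fact, as does [CDL]. A bounded domain satisfying (A1), with $\gamma$ below an absolute constant, is a $W^{1,q}$ extension domain for every $q$ [J, LMS]. So the Sobolev and Rellich embeddings hold in $\Omega$. Constants may now depend on $\Omega$ and $L$.

By the Sobolev embedding, each $f\in L^{p_*}$ defines a bounded functional on $X_{p'}$. It therefore suffices to show that $T_p$ is invertible, where
$$T_q:X_q\to X_{q'}^*,\qquad T_qu=\mathfrak a_0(u,\cdot).$$
Choose $\gamma,\theta$ so that Theorem A holds for both $p$ and $2$. By Rellich's theorem, $T_p$ and $T_2$ are compact perturbations of isomorphisms. Hence they are Fredholm of index zero.

*A Poincaré inequality.* Some boundary point lies outside $\overline{\mathcal N}$. If $\Gamma=\emptyset$, take any point of $\mathcal D$; otherwise use (A1) and (A2). Near such a point $1_\Omega$ is not almost everywhere constant, so it violates (D). Thus $X_2$ contains no nonzero constant. The Rellich and Sobolev embeddings then give an exponent $m>2$ with $\|v\|_m\le C\|Dv\|_2$ for all $v\in X_2$.

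*$T_2$ is injective.* We follow the proof of the weak maximum principle [GT, Theorem 8.1]. Suppose that $T_2u=0$ and $\operatorname{ess\,sup}u>0$. For $0<k<\operatorname{ess\,sup}u$, put $v=(u-k)^+$.

Approximating $u$ and smoothing the truncation, we see that $v$ is a $W^{1,2}$ limit of nonnegative smooth functions $v_j$ vanishing near $\mathcal D$. Then $v_j^2+kv_j\to uv$ in $W^{1,1}$, so $\mathfrak a_0(1,uv)\ge0$. Consequently,
$$\int_\Omega ADv\cdot Dv-v\,(b+\hat b)\cdot Dv=\mathfrak a_0(u,v)-\mathfrak a_0(1,uv)\le0 .$$
With $E_k=\{u>k,\ Du\ne0\}$, this gives
$$\Lambda\|Dv\|_2^2\le K\|Dv\|_2\,\|v\|_m\,|E_k|^{\frac12-\frac1m}\le C\|Dv\|_2^2\,|E_k|^{\frac12-\frac1m}.$$
Since $v\ne0$, we have $\|Dv\|_2>0$. So $|E_k|$ has a positive lower bound independent of $k$. But $|E_k|\to0$ as $k\uparrow\operatorname{ess\,sup}u$, because $Du=0$ almost everywhere on each level set of $u$. This contradiction shows that $u\le0$. The same argument applies to $-u$, so $u=0$. Having index zero, $T_2$ is invertible.

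*Conclusion.* If $p\ge2$, then $\ker T_p\subset\ker T_2=\{0\}$. If $p<2$, then $X_2\subset X_p$, so the range of $T_p$ contains every functional with data $f,g\in L^2$. That range is then dense and closed, so $T_p$ is onto. In both cases, index zero shows that $T_p$ is invertible. ∎
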